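\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,esint,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{mainth}{Theorem}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[theor]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Cm}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Dm}{\mathbb D}
\newcommand{\Md}{\mathbb M}
\newcommand{\e}{\varepsilon}
\newcommand{\Aa}{\boldsymbol a}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Oc}{\mathcal U}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
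\newcommand{\Ld}{\operatorname{L}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[Ensemble averages without weak correctors]{Ensemble averages in stochastic homogenization without weak correctors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For divergence-form elliptic equations with Gaussian coefficients of integrable correlations, Duerinckx proved that higher-order homogenized equations describe the averaged field and flux up to an error $O(\e^{d-})$, whatever the ellipticity ratio. His proof goes through a theory of distributional correctors on the probability space. We give a short proof that needs neither higher-order correctors nor two-scale expansions. In the cell problem that defines the homogenized Fourier symbol, we discard a ball of frequencies of radius~$\mu$. The resulting Galerkin approximation of the symbol is smooth on the scale $\mu$, and one annealed Calder\'on--Zygmund estimate shows that it is accurate to order $\mu^{d-}$. The symbol is therefore of class $C^{d-}$ on all of $\R^d$, and the theorem follows from Taylor's formula. The error bound also extends to the $\Ld^2$ norm of the Bourgain--Spencer conjecture.

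\bigskip\noindent
{\sc MSC-class:} 35B27, 35J15, 60H07, 60H25, 42B15.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a stationary random field $\Aa:\R^d\to\R^{d\times d}$ on a probability space $(\Omega,\Pm)$, not necessarily symmetric, such that for some $0<\lambda\le1$,
\begin{equation}\label{eq:ell}
e\cdot\Aa(x)e\ge\lambda|e|^2,\qquad|\Aa(x)e|\le|e|,\qquad x,e\in\R^d.
\end{equation}
For a deterministic vector field $f$ and $0<\e\le1$, let $\nabla u_{\e,f}\in\Ld^2(\R^d)^d$ be the Lax--Milgram solution of
\begin{equation}\label{eq:u}
-\nabla\cdot\Aa(\tfrac\cdot\e)\nabla u_{\e,f}=\nabla\cdot f\qquad\text{in $\R^d$}.
\end{equation}
We ask how accurately the averaged field $\E[\nabla u_{\e,f}]$ and the averaged flux $\E[\Aa(\frac\cdot\e)\nabla u_{\e,f}]$ can be computed from constant-coefficient equations.

Two-scale expansions give a first answer. Under strong mixing, the correctors of order $n<\frac d2$ are stationary, and the expansion describes $\nabla u_{\e,f}$, hence also its average, up to an error $O(\e^{d/2-})$; see~\cite{Gu,DO}. Random fluctuations prevent any improvement for $\nabla u_{\e,f}$ itself. For the average, the Bourgain--Spencer conjecture~\cite{DGL} predicts an error $O(\e^{2d-})$ in $\Ld^2(\R^d)$. When $\Aa$ is close to a constant, this is known up to a small loss in the exponent. It was proved by Bourgain~\cite{Bourgain} and Kim and Lemm~\cite{KL} for iid coefficients on the lattice, and by Duerinckx, Lemm, and Pagano~\cite{DLP} for rapidly mixing coefficients in the continuum.

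These works use a Fourier representation due to Conlon and Naddaf~\cite{CN1,CN2} and rediscovered by Sigal; see~\cite[Section~2.2]{DLP}. The averaged field solves an exact equation whose coefficient is a Fourier multiplier $\calB(\e k)$, and the accuracy of homogenized descriptions is governed by the regularity of the symbol $\calB$ at $k=0$; see~\cite{DGL}. For a general ellipticity ratio, the direct study of this symbol on the lattice has produced H\"older continuity with some positive exponent~\cite{CS} and, recently, a decay $|x|^{-d-\beta}$ of its kernel for some $\beta>0$~\cite{CD}.

The best non-perturbative result known to us is that of Duerinckx~\cite{D}, who reached the accuracy $O(\e^{d-})$ for Gaussian coefficients. He first constructs correctors and flux correctors up to order $d$ as distributions on $\Omega$, by periodization and an iteration of annealed Calder\'on--Zygmund and Hardy--Littlewood--Sobolev estimates in Malliavin--Sobolev spaces. He then justifies a two-scale expansion in this weak setting. The error is measured in a mixed norm of type $\Ld^p$ with $p$ large. We know of no other proof of this theorem.

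Here we obtain it, in every $\Ld^p$ with $p\ge2$, by showing directly that $\calB$ is of class $C^{d-}$. Only the first-order cell problem at wavevector $k$ is used, and there are two ingredients.
\begin{enumerate}[(i)]
\item \emph{Spectral non-concentration:}\\
The part of the solution of the cell problem with frequencies in a given ball of radius $\mu$ has norm $O(\mu^{d/2-})$, uniformly in $k$. This is the usual central limit scaling.
\smallskip\item \emph{Galerkin approximation:}\\
The cell problem depends singularly on $k$ only through frequencies close to $-k$. If a ball of radius $\mu$ around $-k_0$ is removed from the trial space, the resulting symbol is smooth on the scale $\mu$ near $k_0$. By Galerkin orthogonality, it differs from $\calB$ by the \emph{square} of the quantity in~(i), that is, by $O(\mu^{d-})$. A function with such approximations at every point and on every scale is of class $C^{d-}$.
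\end{enumerate}

The tools are not new. Item~(i) follows the sensitivity method of Naddaf and Spencer~\cite{NS} and Gloria and Otto~\cite{GO1}. The norm in which we run it is borrowed from~\cite{D}, where the same computation appears for $k=0$. The squaring in~(ii) is the Aubin--Nitsche duality argument of numerical analysis~\cite{Ciarlet}. A similar squaring underlies the bounds on systematic errors in~\cite{GO2,GM}, and a related symmetrization is used in~\cite[Remark~2.5]{DO} and in~\cite{D}. Reading smoothness from rates of approximation is Bernstein's principle. Our contribution is to combine these ideas through a spectral cutoff, which makes the hierarchy of correctors unnecessary.

The only result of quantitative homogenization that we quote is the annealed estimate of Duerinckx and Otto~\cite{DO}, which~\cite{D} also takes as given. No result proved in~\cite{D} is used in Sections~\ref{sec:main}--\ref{sec:aver}. Appendix~\ref{app} checks that our definition of the effective tensors agrees with the one in~\cite{D}.

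\subsection*{Notation}
\begin{enumerate}[\quad$\bullet$]
\item The sign $\lesssim$ hides a constant depending on $d$, $\lambda$, and the quantities $\|a_0\|_{W^{1,\infty}}$ and $\int[\calC_0]_\infty$ of~\eqref{eq:gauss}. Further dependence is shown by subscripts.
\item $B_r(x)$ is the ball with center $x$ and radius $r$, and $B_r:=B_r(0)$. We set $[h]_{2;\e}(x):=(\fint_{B_\e(x)}|h|^2)^{1/2}$, $[h]_2:=[h]_{2;1}$, and $[h]_\infty(x):=\sup_{B_1(x)}|h|$.
\item Function spaces are complex. On $\Ld^2(\Omega)^d$ we write $\langle Y,X\rangle:=\E[\bar Y\cdot X]$ and $\|X\|:=\langle X,X\rangle^{1/2}$. The transpose of a real matrix $a$ is $a^*$, and $(v\times w)_{jl}:=v_jw_l-v_lw_j$.
\item $\hat h(k):=\int e^{-ik\cdot x}h(x)\,dx$, $\langle\nabla\rangle:=(1-\triangle)^{1/2}$, and $r\wedge s:=\min\{r,s\}$. We set $\Gamma(k):=k\otimes k/|k|^2$, with $\Gamma(0):=0$.
\item For non-integer $\alpha>0$, $C^\alpha_b$ is the usual H\"older space, whose norm includes the supremum of all derivatives of order less than $\alpha$.
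\end{enumerate}

\section{Main results}\label{sec:main}

\subsection{Assumptions}
The setting is that of~\cite{D}. Let $d>1$, let $\xi$ be an $\R^\kappa$-valued white noise on $\R^d$ that generates the $\sigma$-algebra of $\Omega$, and let
\begin{equation}\label{eq:gauss}
\Aa(x)=a_0\big((\calC_0\ast\xi)(x)\big),\qquad a_0\in C^1_b(\R^\kappa)^{d\times d},\qquad\int_{\R^d}[\calC_0]_\infty<\infty,
\end{equation}
where $\calC_0:\R^d\to\R^{\kappa\times\kappa}$ and where the values of $a_0$ satisfy~\eqref{eq:ell}. The transposed field $\Aa^*$ satisfies the same assumptions.

The shifts $\xi\mapsto\xi(\cdot+x)$ induce an ergodic, strongly continuous unitary group $\{T_x\}_{x\in\R^d}$ on $\Ld^2(\Omega)$. A random variable $X$ defines the stationary field $X^\sharp(x):=T_xX$. We set $a:=\Aa(0)$, so that $a^\sharp=\Aa$. By Stone's theorem, $T_x=e^{ix\cdot P}$ for a $d$-tuple $P$ of commuting self-adjoint operators. For bounded Borel $m$, the operator $m(P)$ commutes with $\E$ and acts on constants as $m(0)$.

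\subsection{Effective description of ensemble averages}
For a family of matrices $\bar\Aa^n=(\bar\Aa^n_{j_1\ldots j_{n-1}})$ and for $z\in\Cm^d$, write $\bar\Aa^n(z):=\sum\bar\Aa^n_{j_1\ldots j_{n-1}}z_{j_1}\cdots z_{j_{n-1}}$. As in~\cite{DO,D}, the effective law and the homogenized solution of order $n$ are
\[\bar\Ac^n_\e:=\sum_{j=1}^n\bar\Aa^j(\e\nabla),\qquad\nabla\bar\Oc^n_\e[f]:=\sum_{j=1}^n\e^{j-1}\nabla\tilde u^j,\]
where the gradients $\nabla\tilde u^j\in\Ld^2(\R^d)^d$ solve
\begin{equation}\label{eq:tildeu}
-\nabla\cdot\bar\Aa^1\nabla\tilde u^1=\nabla\cdot f,\qquad
-\nabla\cdot\bar\Aa^1\nabla\tilde u^j=\nabla\cdot\sum_{l=2}^j\bar\Aa^l(\nabla)\nabla\tilde u^{j+1-l}\quad(j\ge2).
\end{equation}
We collect the errors on the field and on the flux in
\[\calE^n_\e[f]:=\Big(\E[\nabla u_{\e,f}]-\nabla\bar\Oc^n_\e[f]\,,\ \E[\Aa(\tfrac\cdot\e)\nabla u_{\e,f}]-\bar\Ac^n_\e\nabla\bar\Oc^n_\e[f]\Big).\]

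\begin{mainth}[Ensemble averages]\label{th:main}
Let $\{\bar\Aa^n\}_{1\le n\le d}$ be the effective tensors given by~\eqref{eq:tensors} below. Let $f\in C^\infty_c(\R^d)^d$, $0<\e\le1$, and $0<\eta<1$. Then
\begin{equation}\label{eq:main1}
\|\calE^d_\e[f]\|_{\Ld^p(\R^d)}\,\lesssim_{f,\eta}\,\e^{d-\eta}\qquad\text{for all $2\le p\le\infty$}.
\end{equation}
Moreover, for all $1\le n\le d$ and $2\le p<\infty$,
\begin{equation}\label{eq:main2}
\big\|\big[\calE^n_\e[f]\big]_{2;\e}\big\|_{\Ld^p(\R^d)}\,\lesssim_{p,\eta}\,\e^{n\wedge(d-\eta)}\,\|\langle\nabla\rangle^{2n}f\|_{\Ld^p(\R^d)}.
\end{equation}
\end{mainth}

By Proposition~\ref{prop:ident}, the tensors of~\cite{D} give rise to the same $\calE^n_\e[f]$. Since $\|[h]_{2;\e}\|_{\Ld^p}\le\|h\|_{\Ld^p}$ for $p\ge2$, estimate~\eqref{eq:main1} contains the main theorem~\cite[Theorem~2]{D}, where $p>\frac d\eta$. Estimate~\eqref{eq:main2} contains its detailed version~\cite[Theorem~6.1]{D} and removes the spatial weight that appears there.

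\subsection{The homogenized symbol}
For $k\in\R^d$, consider the orthogonal projection
\[\Pi_k:=\Gamma(P+k)(1-\E)\qquad\text{on $\Ld^2(\Omega)^d$},\]
and let $V_k$ be its range. It consists of the centered gradients for the derivative $\nabla+ik$. Given $X\in\Ld^2(\Omega)^d$, the cell problem at wavevector $k$ is to find
\begin{equation}\label{eq:cell}
F\in V_k\qquad\text{such that}\qquad\Pi_k(aF+X)=0.
\end{equation}
By~\eqref{eq:ell}, the matrix $b:=\Id-\lambda a$ has norm at most $\theta:=(1-\lambda^2)^{1/2}<1$. As~\eqref{eq:cell} is equivalent to $F=\Pi_k(bF-\lambda X)$, it has the unique solution
\begin{equation}\label{eq:Hk}
F=\calH_kX:=-\lambda(1-\Pi_kb)^{-1}\Pi_kX,\qquad\|F\|\lesssim\|X\|.
\end{equation}
The homogenized symbol is the matrix $\calB(k)$ defined by
\[\calB(k)e:=\E\big[a\big(e+\calH_k(ae)\big)\big],\qquad e\in\Cm^d.\]
It is bounded. It is also elliptic: for $F=\calH_k(ae)$, equation~\eqref{eq:cell} and $\E[F]=0$ give
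\begin{equation}\label{eq:Bell}
\re\big(\bar e\cdot\calB(k)e\big)=\re\langle e+F,a(e+F)\rangle\ge\lambda|e|^2.
\end{equation}

\begin{mainth}[Regularity of the symbol]\label{th:symbol}
For all $0<\eta<1$, we have $\|\calB\|_{C_b^{d-\eta}(\R^d)}\lesssim_\eta1$.
\end{mainth}

We may thus define the effective tensors, symmetric in $j_1,\ldots,j_{n-1}$, by the expansion
\begin{equation}\label{eq:tensors}
\calB(k)=\sum_{n=1}^d\bar\Aa^n(ik)+o(|k|^{d-1})\qquad\text{as $k\to0$}.
\end{equation}
They are real, because complex conjugation maps $V_k$ to $V_{-k}$ and hence $\overline{\calB(k)}=\calB(-k)$. The first one, $\bar\Aa^1=\calB(0)$, is the usual homogenized matrix.

\begin{rems}\leavevmode
\begin{enumerate}[(a)]
\item \emph{Global regularity:}\\
As noted in~\cite[Section~2.3]{DLP}, the result of~\cite{D} is a slightly weakened form of $C^{d-}$ regularity at $k=0$. Theorem~\ref{th:symbol} holds uniformly at all wavevectors, like the perturbative results of~\cite{Bourgain,KL,DLP}.
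\smallskip\item \emph{Choice of the regularization:}\\
A massive term $\mu^2$ would also make the symbol smooth on the scale $\mu$. However, it perturbs all frequencies, so that its error saturates in high dimension unless one extrapolates~\cite{GO2,GM}. The Galerkin error only sees the frequencies that are removed.
\end{enumerate}
\end{rems}

\section{Preliminary: annealed regularity and Malliavin calculus}

\subsection{Annealed regularity}
For $h\in\Ld^2(\R^d\times\Omega)^d$, let $\calH h$ be the gradient field $U\in\Ld^2(\R^d\times\Omega)^d$ such that $\nabla\cdot(\Aa U+h)=0$. Equivalently,
\begin{equation}\label{eq:H}
\Gamma(-i\nabla)U=U,\qquad\Gamma(-i\nabla)(\Aa U+h)=0.
\end{equation}
We use the following special case of~\cite[Theorem~6.1]{DO}.\footnote{It is recalled under exactly our assumptions in~\cite[Theorem~3.1]{D}. The standing assumptions of~\cite{DO} are slightly stronger, but the proof of this estimate depends on the law of $\Aa$ only through the large-scale Lipschitz theory of~\cite{GNO}, which covers~\eqref{eq:gauss}. The estimate is stated there for $h\in C^\infty_c(\R^d;\Ld^\infty(\Omega))^d$, and extends by truncation, mollification, and Fatou's lemma.}

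\begin{theor}[Annealed Calder\'on--Zygmund estimate; \cite{DO}]\label{th:CZ}
For all $1<p<\infty$, $2<q<\infty$, and $h\in\Ld^2(\R^d\times\Omega)^d$,
\[\|[\calH h]_2\|_{\Ld^p(\R^d;\Ld^2(\Omega))}\,\lesssim_{p,q}\,\|[h]_2\|_{\Ld^p(\R^d;\Ld^q(\Omega))}.\]
\end{theor}

\subsection{Malliavin calculus}
Let $D:\Dm^{1,2}\subset\Ld^2(\Omega)\to\Ld^2(\R^d\times\Omega)^\kappa$ be the Malliavin derivative with respect to $\xi$; see~\cite{Nualart}. It is a closed operator, and $D_zT_x=T_xD_{z-x}$. We work with its rearrangement
\[(\partial X)(x):=T_xD_{-x}X.\]
This is the quantity $D_0X^\sharp(x)$ of~\cite{D}, the response of $X^\sharp(x)$ to a change of the noise at the origin. The operator $\partial$ is closed too, as it differs from $D$ by a unitary map.

\begin{lem}\label{lem:Mall}
Let $X\in(\Dm^{1,2})^d$.
\begin{enumerate}[(i)]
\item $\|X-\E[X]\|\le\|\partial X\|_{\Ld^2(\R^d\times\Omega)}$.
\item For bounded Borel $m$, we have $m(P)X\in(\Dm^{1,2})^d$ and $\partial(m(P)X)=m(-i\nabla)\partial X$.
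\item We have $aX\in(\Dm^{1,2})^d$ and $\partial(aX)=\Aa\,\partial X+(\partial a)X^\sharp$, where $|\partial a(x)|\lesssim|\calC_0(x)|$.
\end{enumerate}
\end{lem}

\begin{proof}
Item~(i) is the Gaussian Poincar\'e inequality, and~(iii) follows from the product and chain rules applied to~\eqref{eq:gauss}. For~(ii), note that $\partial(T_yX)=(\partial X)(\cdot+y)$. The graph of $\partial$ is thus a closed subspace invariant under the unitary group $e^{iy\cdot P}\oplus e^{y\cdot\nabla}$. By the spectral theorem, it is invariant under $m(P)\oplus m(-i\nabla)$. Matrix-valued $m$ are treated entry by entry.
\end{proof}

For $1<p\le2<q<\infty$, let $\Md_{p,q}$ be the space of those $X\in(\Dm^{1,2})^d$ for which
\[\|X\|_{p,q}:=\|[X^\sharp]_2(0)\|_{\Ld^q(\Omega)}+\|[\partial X]_2\|_{\Ld^p(\R^d;\Ld^q(\Omega))}<\infty.\]
This norm is shift-invariant and dominates $\|X\|$. By~\eqref{eq:gauss}, the function $[\calC_0]_\infty$ is integrable and bounded, so that Lemma~\ref{lem:Mall}(iii) and stationarity give
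\begin{equation}\label{eq:da}
\|[(\partial a)X^\sharp]_2\|_{\Ld^p(\R^d;\Ld^q(\Omega))}\,\lesssim\,\|[X^\sharp]_2(0)\|_{\Ld^q(\Omega)}.
\end{equation}
In particular, multiplication by $a$ or $a^*$ is bounded on $\Md_{p,q}$.

\section{Regularity of the symbol}

Since $\bar e'\cdot\calB(k)e=\bar e'\cdot\E[a]e+\langle a^*e',\calH_k(ae)\rangle$ for $e,e'\in\Cm^d$, Theorem~\ref{th:symbol} is the case $X=ae$, $Y=a^*e'$ of the next statement.

\begin{prop}\label{prop:reg}
For every $0<\eta<1$, there are $1<p\le2<q<\infty$ such that, for all $X,Y\in\Md_{p,q}$, the function $g(k):=\langle Y,\calH_kX\rangle$ satisfies
\[\|g\|_{C_b^{d-\eta}(\R^d)}\,\lesssim_\eta\,\|X\|_{p,q}\|Y\|_{p,q}.\]
\end{prop}

\subsection{Spectral non-concentration}
All the probabilistic input is in the following lemma.

\begin{lem}\label{lem:low}
There is $q>2$, depending only on $d,\lambda$, such that for all $1<p\le2$, $X\in\Md_{p,q}$, $k,k_0\in\R^d$, and $\mu>0$,
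\[\|\mathds1_{|P+k_0|\le\mu}\,\calH_kX\|\,\lesssim_p\,\mu^{d(\frac1p-\frac12)}\|X\|_{p,q}.\]
\end{lem}

\begin{proof}
Set $F:=\calH_kX$. The proof has three steps.

\step1 Meyers' estimate: for some $q>2$ depending only on $d,\lambda$,
\begin{equation}\label{eq:meyers}
\|[F^\sharp]_2(0)\|_{\Ld^q(\Omega)}\,\lesssim\,\|[X^\sharp]_2(0)\|_{\Ld^q(\Omega)}.
\end{equation}
As $\nabla+ik$ acts on stationary fields as $i(P+k)$, the cell problem~\eqref{eq:cell} implies almost surely, in the sense of distributions,
\begin{equation}\label{eq:divcurl}
(\nabla+ik)\times F^\sharp=0,\qquad(\nabla+ik)\cdot(1-\E)(\Aa F^\sharp+X^\sharp)=0.
\end{equation}
Hence $e^{ik\cdot x}F^\sharp=\nabla w$ for some $w\in H^1_\loc(\R^d)$, and $-\nabla\cdot\Aa\nabla w=\nabla\cdot h$ with $h:=e^{ik\cdot x}(X^\sharp-\E[aF+X])$. The Caccioppoli and Sobolev--Poincar\'e inequalities give on every ball, with $s:=\frac{2d}{d+2}$,
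\[\fint_{B_r(x)}|\nabla w|^2\,\lesssim\,\Big(\fint_{B_{2r}(x)}|\nabla w|^s\Big)^{2/s}+\fint_{B_{2r}(x)}|h|^2.\]
Replace $x$ by $x+y$ and average over $y\in B_1$. Since $s<2$, Minkowski's integral inequality shows that the same bound holds with $[\nabla w]_2=[F^\sharp]_2$ and $[h]_2$ in place of $|\nabla w|$ and $|h|$. Gehring's lemma~\cite[Chapter~V]{Giaquinta} then provides $q>2$ such that, for all $R>0$,
\[\Big(\fint_{B_R}[F^\sharp]_2^q\Big)^{1/q}\,\lesssim\,\Big(\fint_{B_{2R}}[F^\sharp]_2^2\Big)^{1/2}+\Big(\fint_{B_{2R}}[h]_2^q\Big)^{1/q}.\]
The integrands are nonnegative and stationary, so by the ergodic theorem the averages tend to expectations as $R\uparrow\infty$. As $\|F\|+|\E[aF+X]|\lesssim\|X\|$, this proves~\eqref{eq:meyers}.

\step2 Sensitivity estimate:
\begin{equation}\label{eq:sens}
\|\partial F\|_{\Ld^p(\R^d;\Ld^2(\Omega))}\,\lesssim_p\,\|X\|_{p,q}.
\end{equation}
We first check that $F\in(\Dm^{1,2})^d$. The iterates $F_0:=0$, $F_{j+1}:=\Pi_k(bF_j-\lambda X)$ converge to $F$ in $\Ld^2(\Omega)^d$. By Lemma~\ref{lem:Mall}(ii)--(iii), they satisfy
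\[\|\partial F_{j+1}\|_{\Ld^2(\R^d\times\Omega)}\le\theta\|\partial F_j\|_{\Ld^2(\R^d\times\Omega)}+C\|F_j\|+\|\partial X\|_{\Ld^2(\R^d\times\Omega)}.\]
The sequence $(\partial F_j)_j$ is thus bounded, and $F\in(\Dm^{1,2})^d$ because $\partial$ is closed.

We may now apply $\partial$ to~\eqref{eq:cell}. As $\partial$ annihilates constants, the projection $1-\E$ disappears, and we find
\[\Gamma(-i\nabla+k)\partial F=\partial F,\qquad\Gamma(-i\nabla+k)\big(\Aa\,\partial F+(\partial a)F^\sharp+\partial X\big)=0.\]
In view of~\eqref{eq:H}, this says that each of the $\kappa$ components of $\partial F$ satisfies
\[e^{ik\cdot x}\partial F=\calH\Big(e^{ik\cdot x}\big((\partial a)F^\sharp+\partial X\big)\Big).\]
The phase does not affect the norms in Theorem~\ref{th:CZ}. That theorem, together with~\eqref{eq:da} and~\eqref{eq:meyers}, gives $\|[\partial F]_2\|_{\Ld^p(\R^d;\Ld^2(\Omega))}\lesssim_p\|X\|_{p,q}$. Since $p\le2$, Jensen's inequality allows us to drop the local average, which yields~\eqref{eq:sens}.

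\step3 Conclusion.\\
The random vector $\mathds1_{|P+k_0|\le\mu}F$ is centered. By Lemma~\ref{lem:Mall}(i)--(ii), Plancherel's identity, and H\"older's inequality with $\frac1p+\frac1{p'}=1$,
\[\|\mathds1_{|P+k_0|\le\mu}F\|\,\lesssim\,\|\widehat{\partial F}\|_{\Ld^2(B_\mu(-k_0);\Ld^2(\Omega))}\,\lesssim\,\mu^{d(\frac1p-\frac12)}\|\widehat{\partial F}\|_{\Ld^{p'}(\R^d;\Ld^2(\Omega))}.\]
The Hausdorff--Young inequality for Hilbert-valued functions bounds the last norm by the left-hand side of~\eqref{eq:sens}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:reg}}
Take $q$ from Lemma~\ref{lem:low} and choose $p\in(1,2)$ such that
\[\beta:=d\big(\tfrac2p-1\big)=d-\tfrac\eta2.\]
We may assume $\|X\|_{p,q},\|Y\|_{p,q}\le1$, so that $|g|\lesssim1$ by~\eqref{eq:Hk}. Fix $k_0\in\R^d$ and $\mu>0$, and set $S:=\mathds1_{|P+k_0|>\mu}$. This projection commutes with $\Pi_k$, so $S\Pi_k$ is the orthogonal projection onto the subspace $SV_k\subset V_k$. Let $F_\mu\in SV_k$ be the Galerkin approximation of $F:=\calH_kX$, defined by $S\Pi_k(aF_\mu+X)=0$. As in~\eqref{eq:Hk},
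\begin{equation}\label{eq:Fmu}
F_\mu=-\lambda(1-S\Pi_kb)^{-1}S\Pi_kX.
\end{equation}
We compare $g$ with $g_\mu(k):=\langle Y,F_\mu\rangle$.

\step1 Accuracy: for all $k\in\R^d$,
\begin{equation}\label{eq:acc}
|g(k)-g_\mu(k)|\,\lesssim_\eta\,\mu^\beta.
\end{equation}
Subtracting the equations for $F$ and $F_\mu$, we see that $a(F-F_\mu)$ is orthogonal to $SV_k$. As this space contains $F_\mu$ and $SF$,
\[\lambda\|F-F_\mu\|^2\le\re\langle F-F_\mu,a(F-F_\mu)\rangle=\re\langle(1-S)F,a(F-F_\mu)\rangle,\]
and so $\|F-F_\mu\|\le\lambda^{-1}\|(1-S)F\|$. Next, let $F^*\in V_k$ solve the adjoint cell problem $\Pi_k(a^*F^*+Y)=0$. Using first $F-F_\mu\in V_k$ and then $SF^*\in SV_k$, we get
\[g(k)-g_\mu(k)=\langle Y,F-F_\mu\rangle=-\langle F^*,a(F-F_\mu)\rangle=-\langle(1-S)F^*,a(F-F_\mu)\rangle.\]
Therefore
\[|g(k)-g_\mu(k)|\le\lambda^{-1}\|(1-S)F^*\|\,\|(1-S)F\|.\]
By Lemma~\ref{lem:low} for $\Aa^*$ and for $\Aa$, each of the two norms is $\lesssim_\eta\mu^{\beta/2}$.

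\step2 Smoothness: for all integers $N\ge0$ and all $|k-k_0|\le\frac\mu2$,
\begin{equation}\label{eq:smooth}
|\nabla^Ng_\mu(k)|\,\lesssim_N\,\mu^{-N}.
\end{equation}
If $|\zeta+k_0|>\mu$, then $|\zeta+k|\ge\frac\mu2$, and so $|\nabla^N\Gamma(\zeta+k)|\lesssim_N\mu^{-N}$ by homogeneity. By the spectral theorem, the map $k\mapsto S\Pi_k$ is thus smooth in operator norm on this ball, with $N$th derivative $\lesssim_N\mu^{-N}$. The inverse in~\eqref{eq:Fmu} has norm at most $(1-\theta)^{-1}$, so~\eqref{eq:smooth} follows by differentiating~\eqref{eq:Fmu}.

\step3 Conclusion.\\
Write $\delta_hg:=g(\cdot+h)-g$. Given $N\ge1$ and $0<|h|\le1$, choose $\mu:=2N|h|^{N/(N+\beta)}$. The points $k_0,k_0+h,\ldots,k_0+Nh$ then lie within distance $\frac\mu2$ of $k_0$, and~\eqref{eq:acc}--\eqref{eq:smooth} give
\[|\delta_h^Ng(k_0)|\le|\delta_h^N(g-g_\mu)(k_0)|+|\delta_h^Ng_\mu(k_0)|\,\lesssim_{\eta,N}\,\mu^\beta+\Big(\frac{|h|}\mu\Big)^N\,\lesssim_N\,|h|^{\frac{N\beta}{N+\beta}}.\]
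This is uniform in $k_0$. Taking $N=1$ shows that $g$ is continuous. Now take $N>d$ so large that $\frac{N\beta}{N+\beta}\ge d-\eta$. It remains to recall the description of H\"older spaces by differences~\cite[Sections~2.5.7 and~2.5.12]{Triebel}: for non-integer $\alpha\in(0,N)$ and bounded continuous $g$,
\[\|g\|_{C^\alpha_b(\R^d)}\,\lesssim_{\alpha,N}\,\|g\|_{\Ld^\infty(\R^d)}+\sup_{0<|h|\le1}|h|^{-\alpha}\|\delta_h^Ng\|_{\Ld^\infty(\R^d)}.\]
With $\alpha=d-\eta$, this completes the proof.\qed

\section{From the symbol to ensemble averages}\label{sec:aver}

We start from the representation of Conlon, Naddaf, and Sigal, cf.~\cite[Lemma~2.1]{DLP}, and include its proof. For $k\ne0$, set $s(k):=k\cdot\calB(k)k/|k|^2$. By~\eqref{eq:Bell}, we have $\re s\ge\lambda$.

\begin{lem}\label{lem:rep}
For $f\in\Ld^2(\R^d)^d$, the Fourier transforms of $\E[\nabla u_{\e,f}]$ and $\E[\Aa(\frac\cdot\e)\nabla u_{\e,f}]$ are respectively
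\[-s(\e k)^{-1}\Gamma(k)\hat f(k)\qquad\text{and}\qquad-s(\e k)^{-1}\calB(\e k)\Gamma(k)\hat f(k).\]
\end{lem}

\begin{proof}
By scaling, we may take $\e=1$. The map $h\mapsto\int e^{-ik\cdot x}T_{-x}h(x)\,dx$ is a multiple of a unitary operator on $\Ld^2(\R^d;\Ld^2(\Omega))$. It commutes with $\E$ and transforms multiplication by $\Aa$ into multiplication by $a$. It transforms translation by $y$ into $e^{iy\cdot(P+k)}$, hence $\Gamma(-i\nabla)$ into $\Gamma(P+k)$. By~\eqref{eq:H}, the image $Z=Z(k)$ of $\nabla u_{1,f}$ thus satisfies, for almost every $k$,
\[\Gamma(P+k)Z=Z,\qquad\Gamma(P+k)\big(aZ+\hat f(k)\big)=0.\]
The two Fourier transforms to be computed are $e:=\E[Z]$ and $\E[aZ]$. Applying $1-\E$ to both equations gives $Z-e\in V_k$ and $\Pi_k(aZ)=0$. This means $Z=e+\calH_k(ae)$, so $\E[aZ]=\calB(k)e$. Applying $\E$ instead gives $\Gamma(k)e=e$ and $\Gamma(k)(\calB(k)e+\hat f(k))=0$, whence $s(k)e=-\Gamma(k)\hat f(k)$.
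\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $1\le n\le d$ and set $\gamma:=n\wedge(d-\eta)$. The first two steps, which are in the spirit of~\cite[Proposition~2.1]{DGL}, prove~\eqref{eq:main1}. The third serves only to obtain the norm of $f$ in~\eqref{eq:main2}.

\step1 The error as a Fourier multiplier.\\
Set $\calB_n(k):=\sum_{j=1}^n\bar\Aa^j(ik)$ and $s_j(k):=k\cdot\bar\Aa^j(ik)k/|k|^2$, and note that $s_1\ge\lambda$. By~\eqref{eq:tildeu}, the Fourier transform of $\nabla\tilde u^j$ is $-t_j\Gamma\hat f$, where
\[s_1t_1=1,\qquad\sum_{l=1}^js_lt_{j+1-l}=0\quad(2\le j\le n).\]
Both $s_j$ and $t_j$ are smooth away from the origin and homogeneous of degree $j-1$. With $t:=\sum_{j=1}^nt_j$, these relations give
\begin{equation}\label{eq:st}
st-1=\frac{k\cdot(\calB-\calB_n)k}{|k|^2}\,t+\sum_{\substack{j,l\le n\\j+l\ge n+2}}s_jt_l.
\end{equation}
By Lemma~\ref{lem:rep}, we have $\calE^n_\e[f]=m(-i\e\nabla)f$, where $m=(m_1,m_2)$ is given by
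\begin{equation}\label{eq:m}
m_1:=\frac{st-1}s\,\Gamma,\qquad m_2:=\calB m_1-t\,(\calB-\calB_n)\Gamma.
\end{equation}

\step2 Proof of~\eqref{eq:main1}.\\
Let $A:=\{\frac12\le|k|\le2\}$ and $0<r\le4$. By Theorem~\ref{th:symbol} and Taylor's formula, the derivatives of $\calB-\calB_n$ of order $j<n$ are $O(|k|^{\gamma-j})$. Its derivatives of order $n\le j<d$ and its top H\"older seminorm are those of $\calB$. Hence $\|(\calB-\calB_n)(r\,\cdot)\|_{C_b^{d-\eta}(A)}\lesssim_\eta r^\gamma$. The terms of the last sum in~\eqref{eq:st} obey the same bound, as they are homogeneous of degree at least $n$. The remaining factors $\calB$, $s^{-1}$, $t$, $\Gamma$, rescaled by $r$, are bounded in the algebra $C_b^{d-\eta}(A)$. Therefore
\begin{equation}\label{eq:mlow}
\|m(r\,\cdot)\|_{C_b^{d-\eta}(A)}\,\lesssim_\eta\,r^\gamma\qquad\text{for $0<r\le4$}.
\end{equation}
In particular, $|m(k)|\lesssim_\eta|k|^\gamma$ for $|k|\le1$. For $|k|\ge1$, formula~\eqref{eq:m} gives directly $|m(k)|\lesssim|k|^{2n-2}\le|k|^{2n}$. Thus $|m(\e k)|\lesssim_\eta\e^\gamma(1+|k|)^{2n}$ for all $k$. As $\hat f$ decays rapidly, $\calE^n_\e[f]$ is $\lesssim_{f,\eta}\e^\gamma$ in $\Ld^2(\R^d)$ and in $\Ld^\infty(\R^d)$, hence in all intermediate spaces. For $n=d$, this is~\eqref{eq:main1}.

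\step3 Proof of~\eqref{eq:main2}.\\
We use H\"ormander's multiplier theorem in the following form, which is a consequence of its version with fractional Sobolev norms~\cite{CT}: for non-integer $\alpha>\frac d2$ and $1<p<\infty$,
\[\|M(-i\nabla)\|_{\Ld^p\to\Ld^p}\,\lesssim_{\alpha,p}\,\sup_{r>0}\|M(r\,\cdot)\|_{C_b^\alpha(A)}.\]
The right-hand side is invariant under dilations of $M$, and $\alpha=d-\eta$ is admissible since $d\ge2$. Choose an even $\chi\in C^\infty_c(B_2)$ equal to $1$ on $B_1$, and split $f=f'+f''$ with $f':=\chi(-i\e\nabla)f$. By~\eqref{eq:mlow}, the theorem applies to $M=\chi|k|^{-\gamma}m$, so that
\[\|\calE^n_\e[f']\|_{\Ld^p}\,\lesssim_{p,\eta}\,\e^\gamma\||\nabla|^\gamma f\|_{\Ld^p}\,\lesssim_{p,\eta}\,\e^\gamma\|\langle\nabla\rangle^{2n}f\|_{\Ld^p}.\]
For $f''$, no cancellation is needed. Each of $f''$, $\nabla\bar\Oc^n_\e[f'']$, and $\bar\Ac^n_\e\nabla\bar\Oc^n_\e[f'']$ is a sum of terms $((1-\chi)H)(-i\e\nabla)f$, with $H$ smooth away from the origin and homogeneous of degree at most $2n-2$. The theorem applies to $M=(1-\chi)|k|^{-2n}H$, so these three functions are $\lesssim_p\e^{2n}\|\langle\nabla\rangle^{2n}f\|_{\Ld^p}$ in $\Ld^p(\R^d)$. Finally, Jensen's inequality and Theorem~\ref{th:CZ}, rescaled, give
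\[\big\|\big[\E[\nabla u_{\e,f''}]\big]_{2;\e}\big\|_{\Ld^p}+\big\|\big[\E[\Aa(\tfrac\cdot\e)\nabla u_{\e,f''}]\big]_{2;\e}\big\|_{\Ld^p}\,\lesssim_p\,\|[f'']_{2;\e}\|_{\Ld^p}.\]
Since $\|[h]_{2;\e}\|_{\Ld^p}\le\|h\|_{\Ld^p}$ for $p\ge2$, these bounds add up to~\eqref{eq:main2}.
\end{proof}

\appendix
\section{The two definitions of the effective tensors}\label{app}

In~\cite{D}, the effective tensors, here denoted by $\tilde\Aa^n$, are defined through weak correctors. To compare them with~\eqref{eq:tensors}, we use only the definition of these correctors as the unique solutions of their cell problems, and none of the estimates on them.

Let us recall this definition from~\cite[Theorem~5.1]{D}. For $1<p,q<\infty$, let $\Md^1_{p,q}$ be the closure of the smooth local random variables for the norm $\|\cdot\|_{p,q}$. The dual spaces $(\Md^1_{p,q})'$ grow as $p$ decreases and $q$ increases. We call \emph{weak field} a locally bounded function on $\R^d$ with components in one of them. Shifts, expectations, and multiplication by $\Aa$ are defined by duality. One sets $\varphi^0=1$ and $\sigma^0=0$. For $1\le n\le d$, the correctors $\varphi^n_{j_1\ldots j_n}$, the skew-symmetric flux correctors $\sigma^n_{j_1\ldots j_n}$, and their gradients are weak fields. They are stationary and centered for $n<d$. For $n=d$, this is required only of the gradients, and the averages of $\varphi^d,\sigma^d$ on $B_1$ vanish.

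Fix $k\in\R^d$. Let $\varphi_n,\sigma_n$ be obtained by contracting all the indices $j_1,\ldots,j_n$ with $k$, and set $E_n:=\nabla\varphi_n+k\varphi_{n-1}$. With $(\nabla\cdot\sigma)_j:=\sum_l\nabla_l\sigma_{jl}$, the cell problems and the definition of $\tilde\Aa^n$ give
\begin{equation}\label{eq:weak}
\nabla\cdot(\Aa E_n-\sigma_{n-1}k)=0,\qquad\nabla\cdot\sigma_n=(1-\E)\Aa E_n-\sigma_{n-1}k,\qquad\tilde\Aa^n(k)k=\E[\Aa E_n].
\end{equation}
The uniqueness in the definition of $\varphi^d$ amounts to the following property.
\begin{enumerate}[\quad]
\item[(U)] A stationary centered weak field $W$ with $\nabla\times W=0$ and $\nabla\cdot\Aa W=0$ vanishes.
\end{enumerate}
Indeed, the potential of $W$ with zero average on $B_1$ can be added to any component of $\varphi^d$ without affecting its cell problem.

\begin{prop}\label{prop:ident}
For all $1\le n\le d$ and $k\in\R^d$, we have $\tilde\Aa^n(k)k=\bar\Aa^n(k)k$. The operators $\tilde\Aa^n(\nabla)$ and $\bar\Aa^n(\nabla)$ thus coincide on gradients, and both families of tensors define the same $\nabla\bar\Oc^n_\e[f]$ and $\bar\Ac^n_\e\nabla\bar\Oc^n_\e[f]$.
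\end{prop}

\begin{proof}
For skew-symmetric $\sigma$, we have $\nabla\cdot(\sigma k)=-k\cdot(\nabla\cdot\sigma)$ and $k\cdot\sigma k=0$. This lets us eliminate the flux correctors from~\eqref{eq:weak}. With $E_0:=0$, the stationary weak fields $E_1,\ldots,E_d$ then satisfy
\begin{equation}\label{eq:hier}
\E[E_n]=k\mathds1_{n=1},\qquad\nabla\times E_n=-k\times E_{n-1},\qquad\nabla\cdot\Aa E_n=-k\cdot(1-\E)\Aa E_{n-1}.
\end{equation}
By~(U) and induction on $n$, this system has no other solution among stationary weak fields.

For $t\in\R$, set $Z_t:=k+\calH_{tk}(ak)$. By Proposition~\ref{prop:reg} with $\eta=\frac12$ and Taylor's formula, there are continuous functionals $E_1',\ldots,E_d'$ on $\Md_{p,q}\supset(\Md^1_{p,q})^d$ such that
\[\Big|\langle Y,Z_t\rangle-\sum_{n=1}^d(it)^{n-1}\langle Y,E_n'\rangle\Big|\,\lesssim_k\,|t|^{d-\frac12}\|Y\|_{p,q}.\]
Shifts are isometric and multiplication by $a^*$ is bounded on $\Md_{p,q}$. The expansion therefore carries over to $Z_t^\sharp(x)$ and $\Aa(x)Z_t^\sharp(x)$, uniformly in $x$. On the other hand, by~\eqref{eq:divcurl} and $k\times k=0$,
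\[\E[Z_t]=k,\qquad(\nabla+itk)\times Z_t^\sharp=0,\qquad(\nabla+itk)\cdot(1-\E)\Aa Z_t^\sharp=0.\]
Identifying the coefficients of $(it)^{n-1}$ in the sense of distributions in $x$, we find that the stationary weak fields $(E_n')^\sharp$ solve~\eqref{eq:hier}. Hence $(E_n')^\sharp=E_n$. The coefficient of $(it)^{n-1}$ in the identity $\calB(tk)k=\E[aZ_t]$ now reads $\bar\Aa^n(k)k=\E[\Aa E_n]=\tilde\Aa^n(k)k$.
\end{proof}

\end{document}
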